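# A Short Proof of the Fundamental Theorem of Lê–Vogel Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Massey's fundamental theorems on characteristic polar modules and Lê–Vogel cycles, for arbitrary constructible complexes with module coefficients. It uses a single Morse-theoretic argument. We also show that, in every dimension, the Vogel algorithm succeeds exactly when the coordinates are isolating, which answers a question of Massey.

## §1. Introduction

Fix a connected open neighborhood $\mathcal U$ of the origin in $\mathbb C^{n+1}$, with coordinates $z_0,\dots,z_n$, a closed analytic subset $X\subseteq\mathcal U$, and a holomorphic function $f$ on $\mathcal U$ with $f(0)=0$. Let $R$ be a regular Noetherian ring of finite Krull dimension, and let $F$ be a bounded constructible complex of $R$-modules on $X$. As in [M4], we assume that $X\cap V(f)\ne\mathcal U$, so that conormal varieties can be projectivized.

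Write $\Psi_g=\psi_g[-1]$ and $\Phi_g=\phi_g[-1]$ for the shifted nearby and vanishing cycles. The *Lê–Vogel modules* of $f$ at the origin are
$$
{}^k\lambda^j=H^k\big(\Phi_{z_j}\Psi_{z_{j-1}}\cdots\Psi_{z_0}\Phi_fF\big)_0 .
$$
The coordinates are *isolating* if, near the origin, each of these iterated complexes is supported at the origin. Massey's main theorem [M4, 6.7] characterizes isolating coordinates by means of the blow-up of $\operatorname{im}df$ in the enriched characteristic cycle of $F$, and obtains the Lê–Vogel cycles from the exceptional divisor. Its companions [M4, 5.10, 5.23, 6.8] recover the modules from these cycles and give an algorithm for computing them. We prove all four statements.

The proof in [M4] starts from three formulas, for nearby cycles, for isolated critical points, and for vanishing cycles [M4, 3.2–3.4]. It obtains them by enriching separate arguments from [M1], [M2], and [M3]; see also [M6]. Numerical formulas of this kind go back to Ginsburg [Gi] and Sabbah [Sa], and the use of Morsification to Lê [L].

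The work closest to our Section 3 is that of Fernandes, Kudomi, and Takeuchi [F-K-T]. They derive nearby and vanishing cycle formulas from one limit theorem by way of specialization, and we follow the same plan. They work over a field, using relative characteristic cycles and limits of Borel–Moore cycles, and they determine microlocal types in many cases. The theorem here requires the isomorphism types of $R$-modules in all cases.

Three things make our proof short.

- One count of Morse points (Theorem 3.2) gives both the formula for isolated critical points and the formula for nearby cycles.
- On a monodromic complex, the stalks of $\Phi_g\Phi_u$ and $\Phi_{u+g}$ agree (Lemma 3.4). So the vanishing cycle formula is a special case of the same count. We need no relative polar curves, perverse cohomology, change of base ring, or subtraction of modules.
- A dimension count (Lemma 4.3) gives all the proper intersections. It also proves the converse of the algorithm, which [M4, 6.9, 6.11] leaves open when the critical locus has dimension greater than two.

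Section 2 fixes notation and states the textbook results that we assume. Section 3 proves the three formulas. Section 4 treats polar modules and isolating coordinates. Section 5 contains the main theorem and the algorithm, and Section 6 gives an example.

## §2. Enriched Cycles and Standard Tools

Complexes are bounded and are extended by zero to the ambient manifold. "Locally constant" refers to their cohomology sheaves. The letter $M$ denotes an open subset of some $\mathbb C^m$, and $\alpha=\sum w_i\,dx_i$ is the canonical form on $T^*M$. We identify a complex covector with its real part when discussing microsupports. The condition $\dim\le0$ allows the empty germ.

We use the projections
$$
\eta:T^*\mathcal U\to\mathcal U,\quad \nu:\mathcal U\times\mathbb P^n\to\mathcal U,\quad \xi:T^*\mathcal U\times\mathbb P^n\to T^*\mathcal U,\quad \pi:T^*\mathcal U\times\mathbb P^n\to\mathcal U\times\mathbb P^n .
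$$
Put $V_j=V(z_0,\dots,z_{j-1})$, so that $V_0=\mathcal U$. Let $\mathbb P^j\subseteq\mathbb P^n$ be the subspace on which the coordinates of index greater than $j$ vanish. A subvariety of a factor also stands for its preimage in a product.

**Definition 2.1** ([M4]). An *enriched cycle* is a locally finite sum $\sum E_V[V]$ of irreducible analytic sets, whose coefficients are isomorphism classes of finitely generated $R$-modules. Addition is direct sum, and $|E|$ is the union of the $V$ with $E_V\neq0$. A *graded* enriched cycle has one enriched cycle $E^k$ in each degree, and $|E|=\bigcup_k|E^k|$.

Proper intersection $\odot$, proper push-forward, projectivization, blow-up, and exceptional divisor are extended additively from positive cycles. An identity between positive cycles can be multiplied by a module, so the projection formula and conservation of number remain valid.

**Definition 2.2** ([M4]). Let $A$ be constructible on $M$ with respect to a Whitney stratification with connected strata. If $(\mathbb N,\mathbb L)$ is the normal slice and complex link of a stratum $S$, put
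$$
m^k_S=\mathbb H^{k-\dim S}(\mathbb N,\mathbb L;A),\qquad \operatorname{gecc}^k(A)=\sum_S m^k_S\big[\overline{T^*_SM}\big].
$$
The stratum $S$ is *visible* if some $m_S^k$ is non-zero.

Besides elementary analytic geometry and intersection theory, we assume the following standard facts.

**(A) Nearby and vanishing cycles** ([K-S, §8.6], [Sc], [M-S]). We have $\Phi_gA\cong(R\Gamma_{\{\operatorname{Re}g\ge0\}}A)|_{V(g)}$ and $\psi_gA\cong(R\iota_*\iota^{-1}A)|_{V(g)}$, where $\iota$ is the inclusion of $g^{-1}(\mathbb R_{>0})$. If $g(0)=0$ and $r=|x|^2$, then for $0<\delta\ll\epsilon\ll1$,
$$
H^k(\Phi_gA)_0\cong\mathbb H^k\big(\{r\le\epsilon,\,|g|\le\delta\},\{r\le\epsilon,\,g=\delta\};A\big).
$$

**(B) Morse points** ([G-M], [K-S, §8.5], [M-S, §3]). The microsupport $SS(A)$ equals $|\operatorname{gecc}(A)|$ and projects onto $\operatorname{supp}A$. Call $q\in S$ a *Morse point* of $g$ if $\operatorname{im}dg$ meets $T^*_SM$ transversely at $d_qg$, and this covector lies on no other $\overline{T^*_{S'}M}$. At such a point, $H^k(\Phi_{g-g(q)}A)_q\cong m^k_S$.

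**(C) Microsupport estimates** ([K-S, §§5.1, 5.4]). These hold for any complex $A$.

- If $d_qg\notin SS(A)$, then $(R\Gamma_{\{\operatorname{Re}g\ge \operatorname{Re}g(q)\}}A)_q=0$.
- A proper direct image of $A$ is locally constant on any open set over which no non-zero covector pulls back into $SS(A)$.
- Let $Z$ be a closed submanifold, or a closed domain with smooth boundary. Suppose $SS(A)$ contains no non-zero conormal to $Z$, respectively to $\partial Z$. Then restricting $A$ to $Z$ enlarges $SS(A)$ at most by adding such conormals to its covectors.

**(D) Homotopy invariance** ([K-S, 2.7.8, §3.7]). Let $I$ be an interval. If a complex on $T\times I$ is locally constant along each $\{t\}\times I$, its direct image on $T$ is unchanged when $I$ is replaced by a non-empty subinterval.

Let $N$ be a complex on $M\times\mathbb C_u$ which is *conic*, that is, locally constant on the orbits of $\mathbb R_{>0}$ acting on $u$. Then its direct image on $M$ is $N|_{u=0}$, and $R\Gamma_{\{\operatorname{Re}u\ge0\}}N$ is again conic. If an open set $O$ has connected or empty intersection with each orbit, then $\mathbb H^*(\mathbb R_{>0}\cdot O;N)\cong\mathbb H^*(O;N)$.

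**(E) Verdier specialization** ([V], [K-S, 8.6.3]). Pull $F$ back to $\{f=su\}\subseteq\mathcal U\times\mathbb C_u\times\mathbb C_s$ and apply $\psi_s$. The resulting complex $N$ is *monodromic*, that is, locally constant on each $\{x\}\times\mathbb C^*$, and $\Phi_uN\cong\Phi_fF$.

**(F) Conormal varieties** ([K-S, Ch. VIII]). A conic Lagrangian analytic set $\Lambda$ is a union of conormal varieties, and $\alpha$ vanishes along every real analytic arc in $\Lambda$. In particular, $g$ is locally constant on $\Lambda\cap\operatorname{im}dg$.

We also recall Lagrangian specialization (see [Sa]), with its proof.

**Lemma 2.3.** *Let $L\subseteq T^*M\times\mathbb C_s$ be analytic of pure dimension $m+1$, with no component in $V(s)$. If the fibres $L_a$ are Lagrangian for small $a\ne0$, then so is $L_0$.*

*Proof.* The form $d\alpha\wedge ds$ vanishes on $L_{\rm reg}$. At a general point of any component of $V(s)$, the normalization of $L$ is smooth and $s=y^e$ for a local coordinate $y$. Hence $d\alpha\wedge dy=0$, and $d\alpha$ restricts to zero on $V(y)$. ∎

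## §3. Nearby and Vanishing Cycles

**Definition 3.1.** Let $A$ be constructible on $M\times\mathbb D$, where $\mathbb D$ is a disc with coordinate $s$. For a stratum $S$ on which $s$ is not constant, let $L_S\subseteq T^*M\times\mathbb D$ be its relative conormal variety. This is the closure of the union of the conormal bundles of the slices $S\cap\{s=a\}$, taken at the regular points of $s|_S$. Put
$$
\operatorname{rel}_s^k(A)=\sum_S m^k_S[L_S],\qquad L=|\operatorname{rel}_s(A)|.
$$
By 2.3, the fibre $L_0$ is conic and Lagrangian.

**Theorem 3.2.** *Let $g$ be holomorphic near $p\in M$, with $g(p)=0$ and $\dim_{d_pg}(L_0\cap\operatorname{im}dg)\le0$. Then*
$$
H^k(\Phi_g\Psi_sA)_p\cong\big(\operatorname{rel}^k_s(A)\odot V(s)\odot\operatorname{im}dg\big)_{d_pg}.
$$

*Proof.* Take $p=0$, and shrink so that all stratified critical points of $s$ lie in $V(s)$. For $a\ne0$, a non-zero covector of $SS(A)$ over $s=a$ then restricts to a non-zero element of $L_a$.

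*Step 1: perturbing $g$.* The map $\kappa(x,w,s)=(w-d_xg,\,s)$ is finite on the germ of $L$ at $(d_0g,0)$. For visible $S$, its degree $\mu_S$ on $L_S$ is the intersection number of $L_S$ with $V(s)\cap\operatorname{im}dg$. So the right-hand side of the theorem is $\bigoplus_S(m^k_S)^{\mu_S}$.

Call a point of a visible $L_S$ *bad* if it lies over $V(s)$ or over $\overline S-S$, or lies on another $L_{S'}$ (visible or not), or is a point where $\kappa$ is not a local isomorphism. The bad points form a nowhere dense analytic set, so their image under $\kappa$ is a proper analytic germ. Choose $b\in\mathbb C^m$ so that the line $\{(sb,s)\}$ meets this germ at most at $0$, and put $g_s=g+s\sum b_ix_i$.

For small $a\neq0$, call a point $q$ near $0$ *critical* if $d_qg_a\in L_a$. The critical points tend to $0$ with $a$. They are Morse points of $g_a$ on the slice $s=a$, and exactly $\mu_S$ of them lie on $S$.

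*Step 2: the boundary.* Let $r=|x|^2$. We claim that, at points $x\ne0$ of $V(g)$ near $0$, no covector $c\,dr+c'dg$ with $0\ne(c,c')\in\mathbb R\times\mathbb C$ lies in $L_0$. Otherwise, normalize $c^2+|c'|^2=1$ and use curve selection to find an arc of such covectors with $x\to0$. Along it, (F) gives $0=\operatorname{Re}\alpha=c\,dr$. Thus $c\equiv0$ and $dg\in L_0$ along the arc, contrary to hypothesis.

Choose $0<\delta\ll\epsilon\ll1$ as in (A) for the complex $\psi_sA$. By the claim and compactness, we may assume that
$$
c\,d_xr+c'd_xg_a\notin L_a\quad\text{whenever }(c,c')\ne0\text{ and }|r(x)-\epsilon|,\ |g_a(x)|,\ |a|<2\delta .
$$
Choose $\tau<\delta$ so small that, for $0<|a|<\tau$, Step 1 describes all the critical points in $\{r\le\epsilon\}$, and their values satisfy $|g_a(q)|<\delta/2$.

From now on we work where $r<\epsilon+2\delta$, $|g_s|<2\delta$, and $|s|<\tau$. We write $t$ for the value of $g_s$. For $s\ne0$, (C) gives:

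1. $R(r,g_s,s)_*A$ is locally constant where $|r-\epsilon|<2\delta$.
2. $R(g_s,s)_*(A|_{r\le\epsilon})$ is locally constant away from the critical values.
3. On the slice $s=a$, the covector $dg_a$ lies in $SS(A|_{r\le\epsilon,\,s=a})$ only at critical points.

*Step 3: moving off $s=0$.* Restrict $s$ to $[0,\tau)$, and let $\iota$ denote the inclusion of $\{s>0\}$. Call a complex $G$ *extended* if $G\to R\iota_*\iota^{-1}G$ is an isomorphism. This property is preserved by restriction to open sets and by direct images under maps which preserve $s$. If $W$ is a manifold, an extended complex on $W\times[0,\tau)$ which is locally constant for $s>0$ is locally constant everywhere.

The complex $\hat A=R\iota_*\iota^{-1}A$ is extended. Let $A_a$ be its restriction to $s=a$. By (A), $A_0=\psi_sA$. Put
$$
E=R(g_s,s)_*(\hat A|_{r\le\epsilon}).
$$
Statement (1) holds for $\hat A$ up to and including $s=0$. By (D), we may therefore replace the closed ball in the definition of $E$ by the open ball $\{r<\epsilon+2\delta\}$. Hence $E$ is extended.

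We repeat this argument in the $t$-plane. By (2), $E$ is locally constant on $\{\delta/2<|t|<2\delta\}\times[0,\tau)$. Thus $Rs_*(E|_{|t|\le\delta})\cong Rs_*(E|_{|t|<2\delta})$ is extended, and so is the constant complex $E|_{t=\delta}$. The cone of the restriction map between them is extended and $\mathbb R$-constructible, so it is constant near $s=0$. Comparing its stalks by proper base change, we find, for small $a>0$,
$$
H^*(\Phi_gA_0)_0\cong\mathbb H^*\big(\{|t|\le\delta\},\{\delta\};E|_{s=0}\big)\cong\mathbb H^*\big(\{|t|\le\delta\},\{\delta\};E|_{s=a}\big).
$$

*Step 4: counting.* The complex $E|_{s=a}$ is locally constant off the finitely many critical values $v$. Retract the disc onto small discs about these values, joined to $\delta$ by paths which meet only at $\delta$. By excision, the last group above is
$$
\bigoplus_vH^*\big(R\Gamma_{\{\operatorname{Re}(t-v)\ge0\}}(E|_{s=a})\big)_v .
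$$
By proper base change, (3), and (C), this is $\bigoplus_qH^*(\Phi_{g_a-g_a(q)}A_a)_q$, summed over the critical points.

The slice $S\cap\{s=a\}$ has the same normal data as $S$ and has dimension one less. By (B), each critical point on $S$ therefore contributes $m^k_S$ in degree $k-1$. Since $\Psi_sA=A_0[-1]$, the theorem follows. ∎

**Corollary 3.3.** *Let $B$ be constructible on $M$, and let $C$ be a graded enriched cycle with conic Lagrangian components. Then $C=\operatorname{gecc}(B)$ if and only if*
$$
H^k(\Phi_gB)_p\cong(C^k\odot\operatorname{im}dg)_{d_pg}
$$
*for all $k$ and all germs $g$ with $g(p)=0$ and $\dim_{d_pg}(|C|\cap\operatorname{im}dg)\le0$. In particular, in the setting of 3.1,*
$$
\operatorname{gecc}(\Psi_sA)=\operatorname{rel}_s(A)\odot V(s).
$$

*Proof.* For "only if", apply 3.2 to the pull-back of $B[1]$ to $M\times\mathbb D$.

For "if", take a general point of any component of $|C|\cup SS(B)$. Choose a quadratic polynomial $g$ such that $\operatorname{im}dg$ crosses the component transversely at that point. Its coefficients in $C^k$ and in $\operatorname{gecc}^k(B)$ are then both isomorphic to $H^k(\Phi_gB)_p$.

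The last formula now follows from 3.2. ∎

The next lemma replaces two vanishing cycle functors by one. The passage from a half-plane to a quadrant is familiar from the Fourier–Sato transform [K-S, §3.7] and from the Sebastiani–Thom isomorphism [M7].

**Lemma 3.4.** *If $N$ is a monodromic constructible complex on $M\times\mathbb C_u$ and $g(p)=0$, then*
$$
H^k(\Phi_{u+g}N)_{(p,0)}\cong H^k(\Phi_g\Phi_uN)_p .
$$

*Proof.* Let $W$ be an open neighborhood of $p$ on which $|g|<c$. In $W\times\mathbb C$, put
$$
O=\{\operatorname{Re}(u+g)<0\},\qquad O'=\{\operatorname{Re}u<0\}\cup\{\operatorname{Re}g<0\}.
$$
The numbers $\lambda>0$ with $\lambda\operatorname{Re}u+\operatorname{Re}g<0$ form an interval, which is non-empty exactly at the points of $O'$. Also, the direct image of $R\Gamma_{\{\operatorname{Re}u\ge0\}}N$ on $M$ is $\Phi_uN$, by (A) and (D). Hence (D) gives
$$
\mathbb H^k(W\times\mathbb C,O;N)\cong\mathbb H^k(W\times\mathbb C,O';N)\cong\mathbb H^k\big(W,\,W\cap\{\operatorname{Re}g<0\};\Phi_uN\big).
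$$
Now use $t=u+g$ as the fibre coordinate. Where $|t|>c$ we have $u\ne0$, so $N$ is locally constant there along the rays of the $t$-plane. Since $O$ is a union of such rays, the first group is unchanged by restriction to $|t|<2c$. Pass to the limit as $W$ and $c$ shrink. ∎

By (F), we may shrink $\mathcal U$ so that $f$ vanishes on $\eta(SS(F)\cap\operatorname{im}df)$. Put $h_i=w_i-\partial f/\partial z_i$. Let $\operatorname{Bl}$ and $\operatorname{Ex}$ be the blow-up and the exceptional divisor of $\operatorname{gecc}(F)$ along $(h_0,\dots,h_n)$. They are graded enriched cycles in $T^*\mathcal U\times\mathbb P^n$.

**Theorem 3.5.** *We have*
$$
\mathbb P\big(\operatorname{gecc}^k(\Phi_fF)\big)=\pi_*\operatorname{Ex}^k\qquad\text{and}\qquad\operatorname{supp}\Phi_fF=\eta\big(SS(F)\cap\operatorname{im}df\big).
$$

*Proof.* For a visible stratum $S$ of $F$, let $D_S$ be the closure of
$$
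\big\{(x,w,s)\ :\ s\ne0,\ \ d_xf+sw\in\overline{T^*_S\mathcal U}\big\}.
$$
This is the deformation of $\overline{T^*_S\mathcal U}$ to the normal cone of its intersection with $\operatorname{im}df$ [Fu, §5.1]. Put $C^k=\sum_Sm^k_S[D_S]\odot V(s)$. Being a sum of normal cones, $C$ is conic, projects onto $\eta(SS(F)\cap\operatorname{im}df)$, and has projectivization $\pi_*\operatorname{Ex}$. By 2.3 it is Lagrangian.

It suffices to show that $C=\operatorname{gecc}(\Phi_fF)$, and we use the test in 3.3. Both cycles lie over $V(f)$. So let $f(p)=g(p)=0$, and suppose that $\dim_{d_pg}(|C|\cap\operatorname{im}dg)\le0$.

Let $A$ be the pull-back of $F[1]$ to $\{f=su\}$. By (E) and 3.4,
$$
H^k(\Phi_g\Phi_fF)_p\cong H^k(\Phi_{u+g}\Psi_sA)_{(p,0)}.
$$
Over $s\ne0$, the strata of $A$ are the graphs $u=f/s$ over the strata $S$, and they have the same Morse modules $m^k_S$. A covector $w+\omega\,du$ on such a graph belongs to the relative conormal variety $L_S$ exactly when $\omega\,df+sw\in\overline{T^*_S\mathcal U}$. Thus, over $s\ne0$,
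$$
L_S\cap\{\omega=1\}\ \text{ is the graph of }u=f/s\text{ over }D_S. \tag{$*$}
$$
This intersection is reduced, because $L_S$ is conic.

Taking limits in $(*)$, we see that $L_0\cap\operatorname{im}d(u+g)$ projects into $|C|\cap\operatorname{im}dg$. Near $(p,0)$, its points therefore have $x=p$, and they have $u=0$ by (F). So 3.2 applies.

It remains to compare the intersection numbers
$$
\big(L_S\cdot V(s)\cdot\operatorname{im}d(u+g)\big)\ \text{ over }(p,0)\qquad\text{and}\qquad\big(D_S\cdot V(s)\cdot\operatorname{im}dg\big)\ \text{ over }p.
$$
Move $V(s)$ to $V(s-a)$. By $(*)$, the two numbers count the same points with the same multiplicities, provided that $f/s\to0$ along each branch of the curve $D_S\cap\operatorname{im}dg$ through $(d_pg,0)$. Along such a branch, (F) gives $df=-s\,dg$. Since $f(p)=0$, it follows that $f$ vanishes to higher order than $s$. ∎

## §4. Characteristic Polar Modules and Isolating Coordinates

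In this section, $A$ is a constructible complex on $\mathcal U$ with nowhere dense support.

**Definition 4.1** ([M4, §5]). Let $A^{(j)}=\Psi_{z_{j-1}}\cdots\Psi_{z_0}A$, a complex on $V_j$. The *characteristic polar modules* are
$$
{}^k\gamma^j(0)=H^k(\Phi_{z_j}A^{(j)})_0 .
$$
One defines ${}^k\gamma^j(x)$ in the same way after translating the origin to $x$. Let $\operatorname{supp}\gamma^j$ be the closure of the set of points where some ${}^k\gamma^j$ is non-zero. Put
$$
P^j=\mathbb P(SS(A))\cap\mathbb P^j,\qquad\Theta^j=\nu(P^j),\qquad\Theta^{-1}=\emptyset .
$$
Each component of $P^j$ has dimension at least $j$, and the intersection is proper when all have dimension $j$. In that case, the *characteristic polar cycles* are
$$
{}^k\Gamma^j=\nu_*\big(\mathbb P(\operatorname{gecc}^kA)\odot\mathbb P^j\big).
$$

The coordinates are *$A$-isolating at $0$* if $\dim_0\operatorname{supp}\Phi_{z_j}A^{(j)}\le0$ for all $j<d:=\dim_0\operatorname{supp}A$. Since $\operatorname{supp}\Psi_gB\subseteq V(g)\cap\overline{\operatorname{supp}B-V(g)}$ for every $B$, we have $\dim_0\operatorname{supp}A^{(j)}\le d-j$. So the condition holds automatically for $j\ge d$, and we may impose it for all $j\le n$.

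Let $\rho_j$ be the map which deletes the cotangent coordinates $w_0,\dots,w_{j-1}$. The following projection argument is a variant of one in [M4, 5.22].

**Lemma 4.2.** *For $0\le j\le n$:*

(i) *over $V_j-\Theta^{j-1}$, we have $\operatorname{gecc}(A^{(j)})=\rho_{j*}(\operatorname{gecc}(A)\odot V_j)$;*

(ii) *over $V_j-\Theta^j$, we have $\operatorname{rel}_{z_j}(A^{(j)})=(\rho_{j+1})_*(\operatorname{gecc}(A)\odot V_j)$;*

(iii) *as germs at $0$, we have $V_j\cap\Theta^j=\operatorname{supp}(\Phi_{z_j}A^{(j)})\cup(V_j\cap\Theta^{j-1})$.*

*Proof.* Off $\Theta^{j-1}$, the closed cone $SS(A)$ meets the kernel of $\rho_j$ only in zero, so $\rho_j$ is finite on it.

Statement (i) is trivial for $j=0$. Assume it for $j$, including the properness of the intersection. Then, at a point $x\in V_j-\Theta^{j-1}$,
$$
d_xz_j\in SS(A^{(j)})\iff x\in\Theta^j .
$$
Together with the support formula of 3.5, applied to $A^{(j)}$ and $z_j$, this gives (iii).

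Off $\Theta^j$, the same equivalence shows that $z_j$ is a submersion on each visible stratum of $A^{(j)}$. Deleting $w_j$ therefore maps the conormal bundle of such a stratum isomorphically onto its relative conormal bundle. This gives (ii).

Finally, the cycle in (ii) meets $V(z_j)$ properly, and hence so does $\operatorname{gecc}(A)\odot V_j$ off $\Theta^j$. Intersect (ii) with $V(z_j)$. By 3.3 and the projection formula, we obtain (i) for $j+1$. ∎

**Lemma 4.3.** *If $\dim_0(V_{j+1}\cap\Theta^j)\le0$, then $P^j$ is a proper intersection over a neighborhood of $0$.*

*Proof.* Near $0$, the map $(z_0,\dots,z_j)$ is finite on $\Theta^j$. Let $P$ be a component of $P^j$, and put $Z=\nu(P)$ and $e=\dim Z$. At a general point $(x,[w])$ of $P$, the map $P\to Z$ is a submersion, so $w$ annihilates $T_xZ$ by (F).

By finiteness, $dz_0,\dots,dz_j$ span $T^*_xZ$ at a general point of $Z$. The elements of $\mathbb P^j$ which annihilate $T_xZ$ therefore form a $\mathbb P^{j-e}$. Hence $\dim P\le e+(j-e)=j$. ∎

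**Theorem 4.4** ([M4, 5.10]). *Fix $0\le l\le n$. The following conditions, each imposed for all $j\le l$, are equivalent:*

a) $\dim_0\operatorname{supp}\Phi_{z_j}A^{(j)}\le0$;

b) $\dim_0(V_j\cap\operatorname{supp}\gamma^j)\le0$;

c) $\dim_0(V_j\cap\Theta^j)\le0$;

d) *$P^j$ is a proper intersection over a neighborhood of $0$, and $\dim_0(V_j\cap|\Gamma^j|)\le0$.*

*Proof.* Induction on $j$ in 4.2(iii) shows that a) implies c). Applying 4.2(iii) at every point gives $\operatorname{supp}\gamma^j\subseteq\Theta^j$, so c) implies b). Since $\operatorname{supp}\Phi_{z_j}A^{(j)}\subseteq V_j\cap\operatorname{supp}\gamma^j$, b) implies a).

Lemma 4.3 and the inclusion $|\Gamma^j|\subseteq\Theta^j$ show that c) implies d). For the converse we argue as in [M4, 5.9]. A component of $P^j$ killed by $\nu_*$ has positive-dimensional fibres, and each of these meets the hyperplane $\mathbb P^{j-1}$. Thus $\Theta^j=|\Gamma^j|\cup\Theta^{j-1}$, and c) follows from d) by induction. ∎

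By c) and semicontinuity of fibre dimension, coordinates which are isolating at $0$ are isolating at all nearby points. We now prove Massey's **Fundamental Theorem of Characteristic Polar Modules**.

**Theorem 4.5** ([M4, 5.23]). *If the coordinates are $A$-isolating at $0$, then for all $j$ and $k$ the cycle ${}^k\Gamma^j$ meets $V_j$ properly at $0$, and*
$$
{}^k\gamma^j(0)\cong({}^k\Gamma^j\odot V_j)_0 .
$$

*Proof.* Properness is 4.4(d). For $j=0$, the formula is 3.3 with $g=z_0$, read in the chart $w_0=1$.

Let $j\ge1$. For small $a\ne0$, put $N_a=V_{j-1}\cap V(z_{j-1}-a)$. By 4.4(c), $N_a$ misses $\Theta^{j-1}$ near $0$. Write $\int$ for the direct sum of the coefficients of a zero-dimensional cycle over a small neighborhood of $0$.

We may apply 3.2 to $A^{(j-1)}$ with $s=z_{j-1}$ and $g=z_j$. Indeed, $L_0=SS(A^{(j)})$ by 3.3, so the hypothesis holds by 3.5 and 4.4(a). We obtain
$$
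\begin{aligned}
{}^k\gamma^j(0)&\cong\int\operatorname{rel}^k_{z_{j-1}}(A^{(j-1)})\odot V(z_{j-1}-a)\odot\operatorname{im}dz_j\\
&\cong\int\operatorname{gecc}^k(A)\odot N_a\odot V(w_j-1,w_{j+1},\dots,w_n)\\
&\cong\int\mathbb P(\operatorname{gecc}^kA)\odot\mathbb P^j\odot N_a\\
&\cong\int{}^k\Gamma^j\odot N_a\ \cong\ ({}^k\Gamma^j\odot V_j)_0 .
\end{aligned}
$$
The first line is 3.2 with conservation of number. The second is 4.2(ii) with the projection formula. The third holds because $w_j\ne0$ on the part of $P^j$ over $N_a$. The last line is the projection formula followed by conservation of number. ∎

## §5. Lê–Vogel Cycles

We now take $A=\Phi_fF$, so that ${}^k\lambda^j={}^k\gamma^j(0)$. The *Lê–Vogel cycles* ${}^k\Lambda^j$ are the cycles ${}^k\Gamma^j$ of this complex. The following is the **Fundamental Theorem of Lê–Vogel Cycles**.

**Theorem 5.1** ([M4, 6.7]). *The following are equivalent:*

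a) *the coordinates are $\Phi_fF$-isolating at $0$;*

b) *for $0\le j\le n$, the cycle $\pi_*\operatorname{Ex}$ meets $\mathbb P^j$ properly over a neighborhood of $0$, and*
$$\dim_0\big(V_j\cap|\nu_*(\pi_*\operatorname{Ex}\odot\,\mathbb P^j)|\big)\le0;$$

c) *for $0\le j\le n$, the cycle $\operatorname{Ex}$ meets $\mathbb P^j$ properly over a neighborhood of $0$, and*
$$\dim_0\big(V_j\cap|\eta_*\xi_*(\operatorname{Ex}\odot\,\mathbb P^j)|\big)\le0.$$

*When these hold, we have, as germs at $0$,*
$$
{}^k\Lambda^j=\nu_*\big(\pi_*\operatorname{Ex}^k\odot\,\mathbb P^j\big)=\eta_*\xi_*\big(\operatorname{Ex}^k\odot\,\mathbb P^j\big),\qquad{}^k\lambda^j\cong({}^k\Lambda^j\odot V_j)_0,
$$
*and $\eta$ maps each component of $\xi_*(\operatorname{Ex}^k\odot\,\mathbb P^j)$ isomorphically onto its image.*

*Proof.* By 3.5, condition b) is 4.4(d) with $l=n$, and the first formula is the definition of ${}^k\Lambda^j$. The formula for ${}^k\lambda^j$ is 4.5.

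The cycle $\operatorname{Ex}$ lies in $\operatorname{im}df\times\mathbb P^n$. The maps $\pi:\operatorname{im}df\times\mathbb P^n\to\mathcal U\times\mathbb P^n$ and $\eta:\operatorname{im}df\to\mathcal U$ are isomorphisms, and $\nu\pi=\eta\xi$. The remaining assertions follow from the projection formula. ∎

**Definition 5.2.** Work near $d_0f$ in $T^*\mathcal U$. The *Vogel algorithm* starts with $\Pi^{n+1}=\operatorname{gecc}(F)$ and writes, for $j=n,\dots,0$,
$$
\Pi^{j+1}\odot V(h_j)=\Pi^j+\Delta^j,
$$
where $\Delta^j$ collects the components contained in $\operatorname{im}df$. We say that it *succeeds* if all these intersections are proper and $\dim_0(V_j\cap\eta|\Delta^j|)\le0$ for all $j$.

The "if" part of the next theorem is [M4, 6.8], and we prove it by van Gastel's argument [Ga]. The "only if" part was asked in [M4, 6.9] and proved there for critical loci of dimension at most two. We know of no earlier proof in general.

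**Theorem 5.3.** *The algorithm succeeds if and only if the coordinates are $\Phi_fF$-isolating at $0$. In that case $\Lambda^j=\eta_*\Delta^j$ in every degree.*

*Proof.* Since $X\cap V(f)\ne\mathcal U$, no component of $\operatorname{gecc}(F)$ lies in $\operatorname{im}df$, and so $\xi_*\operatorname{Bl}=\Pi^{n+1}$. Each component of $|\operatorname{Bl}|\cap\mathbb P^j$ has dimension at least $j+1$, and $|\operatorname{Ex}|$ is locally cut out of $|\operatorname{Bl}|$ by one equation. Hence, over a neighborhood of $d_0f$:

$(\dagger)$ If $|\operatorname{Ex}|$ meets $\mathbb P^j$ properly, then so does $|\operatorname{Bl}|$, and no component of $|\operatorname{Bl}|\cap\mathbb P^j$ lies in $|\operatorname{Ex}|$.

Suppose that the coordinates are isolating. By 5.1, $(\dagger)$ applies for every $j$. On the blow-up, the divisor of $h_j$ is the exceptional divisor plus the divisor of the $j$-th homogeneous coordinate. Thus
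$$
(\operatorname{Bl}\odot\,\mathbb P^j)\odot V(h_j)=\operatorname{Bl}\odot\,\mathbb P^{j-1}+\operatorname{Ex}\odot\,\mathbb P^j,
$$
and all these intersections are proper. Apply $\xi_*$. Descending induction gives $\Pi^{j+1}=\xi_*(\operatorname{Bl}\odot\,\mathbb P^j)$ and $\Delta^j=\xi_*(\operatorname{Ex}\odot\,\mathbb P^j)$. By 5.1, the algorithm succeeds and $\Lambda^j=\eta_*\Delta^j$.

Conversely, suppose that the algorithm succeeds. We prove 4.4(c) by descending induction on $j$. We know that $\dim_0(V_{j+1}\cap\Theta^j)\le0$: this is trivial for $j=n$, and otherwise follows from the inductive hypothesis, since $\Theta^j\subseteq\Theta^{j+1}$.

By 4.3 and 3.5, $|\operatorname{Ex}|$ meets $\mathbb P^j$ properly. By $(\dagger)$, the set $|\operatorname{Ex}|\cap\mathbb P^j$ then lies in the closure of $(|\operatorname{Bl}|\cap\mathbb P^j)-|\operatorname{Ex}|$. The map $\xi$ sends the latter set into
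$$
\big(SS(F)\cap V(h_{j+1},\dots,h_n)\big)-\operatorname{im}df\ \subseteq\ |\Pi^{j+1}|,
$$
where the inclusion holds because the algorithm discards only subsets of $\operatorname{im}df$. Also, every $h_i$ vanishes on $\operatorname{im}df$, so each point of $|\Pi^{j+1}|\cap\operatorname{im}df$ lies in some $|\Delta^i|$ with $i\le j$. Therefore
$$
\Theta^j=\eta\xi\big(|\operatorname{Ex}|\cap\mathbb P^j\big)\subseteq\eta\big(|\Pi^{j+1}|\cap\operatorname{im}df\big)\subseteq\bigcup_{i\le j}\eta|\Delta^i| .
$$
Since $V_j\subseteq V_i$ for $i\le j$, we conclude that $\dim_0(V_j\cap\Theta^j)\le0$. ∎

## §6. An Example

We illustrate 5.3 on a three-dimensional critical locus, with a function of the kind studied in [M5]. Use coordinates $(z_0,z_1,z_2,x,y)$ on $X=\mathcal U=\mathbb C^5$. Put $Q=z_0^2+z_1^2+z_2^2$ and
$$
f=y^2-x^3-Qx^2 .
$$
Let $F=G_{\mathcal U}[5]$, where $G$ is any non-zero finitely generated $R$-module. Then $\operatorname{gecc}(F)$ is $G$ times the zero section, placed in degree $0$.

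Up to constants, the algorithm cuts successively by $y$, $x(3x+2Q)$, $z_2x^2$, $z_1x^2$, and $z_0x^2$. All the intersections are proper, and
$$
\begin{aligned}
\eta_*\Delta^3&=G[V(x,y)],&\eta_*\Delta^2&=G^2[V(x,y,Q)],\\
\eta_*\Delta^1&=G^2[V(x,y,z_2,Q)],&\eta_*\Delta^0&=G^5[\{0\}].
\end{aligned}
$$
Each $\eta|\Delta^j|$ meets $V_j$ only at the origin. By 5.3 the coordinates are isolating, and no stratification of $V(f)$ is needed to see this. By 5.1,
$$
{}^0\lambda^3\cong G,\qquad{}^0\lambda^2\cong G^4,\qquad{}^0\lambda^1\cong G^4,\qquad{}^0\lambda^0\cong G^5 .
$$

As a check, take $G=R=\mathbb Z$. Projection to the $x$-axis shows that $\{x^3+Qx^2=1\}$ has Euler characteristic $-3$. The Milnor fibre of $f$ is homotopy equivalent to its suspension, so it has reduced Euler characteristic $4$. This agrees with the alternating sum $5-4+4-1$.

## References

[F-K-T] R. Fernandes, K. Kudomi, and K. Takeuchi, *Characteristic cycles of real and complex constructible sheaves, revisited*, arXiv:2603.14821.

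[Fu] W. Fulton, *Intersection Theory*, Springer, 1984.

[Ga] L. van Gastel, *Excess intersections and a correspondence principle*, Invent. Math. 103 (1991).

[Gi] V. Ginsburg, *Characteristic varieties and vanishing cycles*, Invent. Math. 84 (1986).

[G-M] M. Goresky and R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[K-S] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[L] Lê D. T., *Morsification of D-modules*, Bol. Soc. Mat. Mexicana (3) 4 (1998).

[M1] D. Massey, *Critical points of functions on singular spaces*, arXiv:math/9908104.

[M2] D. Massey, *A little microlocal Morse theory*, arXiv:math/0006185.

[M3] D. Massey, *Perverse cohomology and the vanishing index theorem*, arXiv:math/0007047.

[M4] D. Massey, *Singularities and enriched cycles*, arXiv:math/0208090.

[M5] D. Massey, *Lê Cycles and Hypersurface Singularities*, Lecture Notes in Math. 1615, Springer, 1995.

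[M6] D. Massey, *Calculations with characteristic cycles*, arXiv:1101.4304.

[M7] D. Massey, *The Sebastiani–Thom isomorphism in the derived category*, Compositio Math. 125 (2001).

[M-S] L. Maxim and J. Schürmann, *Constructible sheaf complexes in complex geometry and applications*, in Handbook of Geometry and Topology of Singularities III, Springer, 2022; arXiv:2105.13069.

[Sa] C. Sabbah, *Quelques remarques sur la géométrie des espaces conormaux*, Astérisque 130 (1985).

[Sc] J. Schürmann, *Topology of Singular Spaces and Constructible Sheaves*, Birkhäuser, 2003.

[V] J.-L. Verdier, *Spécialisation de faisceaux et monodromie modérée*, Astérisque 101–102 (1983).
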